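# A short proof of the Chang–Jin theorem on the Navier–Stokes equations in a half-space with nonhomogeneous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Jin proved that the Navier–Stokes equations in a half-space have a unique global solution in the critical space $\dot B^{\alpha,\alpha/2}_q$, for $0<\alpha<2$, when the initial and boundary data are small and compatible. We give a short proof that quotes no result on the Stokes system. Ukai's operators turn the weak formulation into $n-1$ heat equations. One contraction in $L^{n+2}$ gives the solution, and its Besov regularity then follows from Hölder's inequality. This last step needs no smallness.

## 1. Introduction

Let $n\ge2$, $Q=\mathbb R^n_+\times(0,\infty)$ and $\Sigma=\mathbb R^{n-1}\times(0,\infty)$. We study
$$
\partial_tu-\Delta u+\nabla p=-\operatorname{div}(u\otimes u),\quad \operatorname{div}u=0\ \text{ in }Q,\qquad u|_{t=0}=h,\quad u|_{x_n=0}=g .
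$$
Throughout,
$$
d=n+2,\qquad 0<\alpha<2,\qquad q=\frac d{\alpha+1},\qquad s=\alpha-\frac1q .
$$
We write $B^\sigma_q$ for the homogeneous Besov space $\dot B^\sigma_{q,q}$ on a spatial domain, and for its parabolic version $\dot B^{\sigma,\sigma/2}_{q,q}$ on a space-time domain. The solution space is $X=B^\alpha_q(Q)\subset L^d(Q)$. The hypotheses of Chang and Jin [1] are as follows.

* **(H1)** $h$ is the restriction of a solenoidal field $\tilde h\in B^{\alpha-2/q}_q(\mathbb R^n)$.
* **(H2)** $g\in B^s_q(\Sigma)$ and $g_n\in L^q\big(\mathbb R_+;B^s_q(\mathbb R^{n-1})\big)\cap \dot B^{\alpha/2}_q\big(\mathbb R_+;B^{-1/q}_q(\mathbb R^{n-1})\big)$. We denote the norm of $g_n$ in this intersection by $[g_n]$.
* **(H3)** $g-(e^{t\Delta}\tilde h)|_{x_n=0}=b|_\Sigma$ for some $b$ in the closure of $C_c^\infty(\Sigma)$ in $B^s_q(\mathbb R^{n-1}\times\mathbb R)$.

Put $M=\|\tilde h\|_{B^{\alpha-2/q}_q}+\|g\|_{B^s_q(\Sigma)}+[g_n]$. In [1] the extension is chosen with $\|\tilde h\|\approx\|h\|$, so $M$ is equivalent to the quantity assumed small there.

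Set
$$
L^*=-\partial_t-\Delta,\qquad \ell(\Phi)=\langle h,\Phi|_{t=0}\rangle+\langle g,\partial_n\Phi|_{x_n=0}\rangle .
$$
A field $u\in L^d(Q)$ is a *weak solution* if
$$
\int_Q u\cdot L^*\Phi=\ell(\Phi)+\int_Q(u\otimes u):\nabla\Phi, \tag{1}
$$
$$
\int_Qu\cdot\nabla\psi=-\langle g_n,\psi|_{x_n=0}\rangle \tag{2}
$$
for all $\Phi,\psi\in C_c^\infty(\overline Q)$ with $\operatorname{div}\Phi=0$ and $\Phi|_{x_n=0}=0$.

**Theorem.** *Assume (H1)–(H3).*

*(a) There is $\varepsilon=\varepsilon(n,\alpha)>0$ such that a weak solution exists if $M\le\varepsilon$.*

*(b) For any $M$, there is at most one weak solution in $L^d(Q)$.*

*(c) For any $M$, every weak solution in $L^d(Q)$ belongs to $X$.*

This contains [1, Theorem 1.1], for every $n\geq 2$ and every $\alpha\in(0,2)$. We have made two conventions explicit, and Section 6 shows that the theorem fails without either of them.

* Identity (2) is the usual weak form of $\operatorname{div}u=0$ and $u_n|_{x_n=0}=g_n$; see [11]. Definition 2.5 of [1] displays only (1). Our signs in $\ell$ are those given by integration by parts.
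* In [1] the compatibility space is the completion of $C_c^\infty(\Sigma)$, and the norm on $\Sigma$ is identified with the norm of the zero extension [1, Remark 2.3]. These norms are equivalent unless $s=2/q$, that is, unless $\alpha=3/(n-1)$; see (F3) below. At that one exponent, (H3) uses the norm of the zero extension, as the proof in [1] does.

### Previous work

Lewis [2] treated the half-space problem with data in Lebesgue spaces. Grubb [3] proved local solvability in anisotropic spaces on interior and exterior domains, for $q>d/(\alpha+1)$ and $g_n=0$. Chang and Jin obtained solutions in Lebesgue spaces for rough data [4, 5], and then the critical Besov result [1]. Their later paper [6] treats mixed norms when $g=0$, with smallness in a weaker norm. It uses the Green tensor, the Helmholtz projection and a Besov product estimate.

The proof in [1] is the only proof of this theorem that I know. It uses:

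* Solonnikov's Poisson kernel for the Stokes system and the Agmon–Douglis–Nirenberg estimates;
* a normal trace theorem in Besov spaces;
* four appendices on heat potentials and their traces, with separate arguments for $\alpha>1/q$ and $\alpha\le1/q$;
* a Besov product estimate and an iteration in $X$;
* for uniqueness, a further Stokes estimate from [5].

### What is new

The contribution is a simpler proof, which rests on two observations.

1. The weak formulation is *equivalent* to a system of Dirichlet heat equations (Proposition 6). One identity handles the initial value, the boundary value and the force, and it serves for both existence and uniqueness. No trace of the nonlinear term is ever taken.
2. The nonlinear term need not be estimated in a Besov space. It suffices that $u\otimes u\in L^{d/2}$ when $\alpha\le1$, and that also $\nabla(u\otimes u)\in L^{d/3}$ when $\alpha>1$. Both hold automatically.

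Part (c), for large solutions, is not in [1].

The operators $S,U,W$ below are Ukai's [7]. Parametrizing solenoidal fields by $n-1$ scalar functions is the viewpoint of Maekawa and Miura [8]. See [9] for another solution formula when $g=0$. Contraction in a space-time Lebesgue space goes back to Fabes, Jones and Rivière [10]. Everything we need from these ideas is proved below.

## 2. Standard tools

On $\mathbb R^m$ we use ordinary dilations, with homogeneous dimension $\nu=m$. On $\mathbb R^m\times\mathbb R$ we use parabolic dilations, with $\nu=m+2$. Let $P_j$, $j\in\mathbb Z$, be the corresponding Littlewood–Paley projections, and let $P'_j$ be those in $x'$ alone. Then
$$\|f\|_{B^\sigma_q}=\big\|(2^{j\sigma}\|P_jf\|_q)_j\big\|_{\ell^q}.$$
For $\sigma<\nu/q$, the tempered distributions with $f=\sum P_jf$ and finite norm form a Banach space. This covers the spaces of $\tilde h$, $g$ and $u$, which all have $\sigma=\nu/q-1$. On $Q$ and $\Sigma$ we take restrictions, with the quotient norm. The symbol $\nabla$ always denotes the spatial gradient.

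We quote four classical facts; see [12, 13] for (F1)–(F2) and [14, 15] for (F4).

**(F1)** On $\mathbb R^m\times\mathbb R$, for $0<\sigma<2$,
$$
\|f\|^q_{B^\sigma_q}\approx\int\|f(t)\|^q_{B^\sigma_q(\mathbb R^m)}\,dt+\iint\frac{\|f(t)-f(\tau)\|_q^q}{|t-\tau|^{1+\sigma q/2}}\,dt\,d\tau .
$$
The right side is the definition used in [1].

**(F2)** If $1<p<r<\infty$ and $\delta=\nu/p-\nu/r$, then $B^\sigma_p\subset B_r^{\sigma-\delta}$, $B^\delta_p\subset L^r$ and $L^p\subset B_r^{-\delta}$. Also $L^p\subset B^0_p$ for $2\le p<\infty$.

**(F3)** If $-2/q'<\sigma<2$ and $\sigma\ne2/q$, the norms of $B^\sigma_q(\Sigma)$ and $B^\sigma_q(\mathbb R^{n-1}\times\mathbb R)$ are equivalent on $C_c^\infty(\Sigma)$.

For $\sigma>0$, this is (F1) combined with the fractional Hardy inequality in $t$ [16]. That inequality also shows that multiplication by $1_{t>0}$ is bounded on $B^\sigma_q$ for $0<\sigma<2/q$. Duality and interpolation extend this to $-2/q'<\sigma\le0$, which gives the remaining cases. Note that $-2/q'<s<2$, since $s+2/q'=1+(n-1)/q$.

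**(F4)** Riesz transforms are bounded on $L^r$ for $1<r<\infty$. On $\mathbb R^n\times\mathbb R$, the heat kernel $\Gamma$ satisfies $\|\nabla\Gamma*f\|_d+\|\nabla(\nabla\Gamma*f)\|_{d/2}\lesssim\|f\|_{d/2}$.

**Dyadic estimates.** Let $\mu$ be a symbol that is smooth away from $0$ and homogeneous of degree $k$. Then
$$
\|\mu(D)P_jf\|_q\lesssim2^{jk}\|P_jf\|_q,\qquad
\|e^{-y\mu(D)}P_jf\|_q\lesssim e^{-cy2^{jk}}\|P_jf\|_q\quad(y\ge0), \tag{3}
$$
where the second bound assumes $\operatorname{Re}\mu>0$. To see this, scale to $j=0$. If $\rho$ is a smooth cutoff to an annulus, all derivatives of $\rho e^{-y\mu}$ are $O(e^{-cy})$, and hence so is the $L^1$ norm of its kernel. The first bound is similar. This is the argument of [17, Lemma 2.4].

**The pairings in (1) and (2).** Let $f\in B_q^{\nu/q-1}$ be $\tilde h$ or an extension of $g$. Let $\phi$ be a Schwartz function multiplied by $1_{x_n>0}$ or by $1_{t>0}$, respectively. Since $\phi$ is integrable, bounded and of bounded variation,
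$$\|P_j\phi\|_{q'}\lesssim\min(2^{j\nu/q},2^{-j/q'}).$$
So the $j$-th term of $\langle f,\phi\rangle=\sum_j\int P_jf\cdot\phi$ is $O(\min(2^j,2^{-j(\nu-1)/q}))$. The pairing is therefore continuous in $f$ and in the Schwartz function. Mollifying $\phi$ with kernels supported in the open half-space shows that the pairing depends only on the restriction of $f$. It also shows that the pairing is the ordinary integral if that restriction lies in some $L^r$, $1<r<\infty$.

**Test functions.** Let $\mathcal T$ consist of the Schwartz functions on $\overline Q$ whose Fourier transform in $x'$ vanishes for $\xi'$ outside a compact subset of $\mathbb R^{n-1}\setminus\{0\}$. Let $\mathcal T_0$ consist of those that vanish at $x_n=0$. The operator $\Lambda=(-\Delta')^{1/2}$, acting in $x'$, is a bijection of each class.

The cutoffs $\chi_k=\sum_{|j|\le k}P_j'$ map Schwartz functions into $\mathcal T$. They are uniformly bounded and converge strongly to $I$ on $L^r$ for $1<r<\infty$. By dominated convergence, they also converge strongly on our Besov spaces.

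## 3. Three scalar problems

For a function $f$ on $Q$, put
$$|f|_j=\|f\|_q+4^{-j}\big(\|\partial_tf\|_q+\|\nabla^2f\|_q\big).$$
Let $Ef$ be the extension of $f$ that is even in $t$ and equals $3f(x',-x_n,t)-2f(x',-2x_n,t)$ for $x_n<0$.

**Lemma 1.** *For finite sums, $\|E\sum f_j\|_{B^\alpha_q}\lesssim\|(2^{j\alpha}|f_j|_j)_j\|_{\ell^q}$. The same estimate holds on $\mathbb R^n_+$, without the time variable. In particular, a series $\sum f_j$ on $Q$ converges in $X$ whenever the right side is finite.*

*Proof.* We have $\|Ef_j\|_q+4^{-j}\|(\partial_t-\Delta)Ef_j\|_q\lesssim|f_j|_j$. By (3), $\|P_kEf_j\|_q\lesssim\min(1,4^{j-k})|f_j|_j$. Multiply by $2^{k\alpha}$ and apply Young's inequality for sequences, using $0<\alpha<2$. ∎

**Lemma 2 (caloric extension).** *There is $z\in X$ with $\|z\|_d\lesssim M$ such that $\int_Qz\cdot L^*\varphi=\ell(\varphi)$ for all $\varphi\in\mathcal T_0^n$.*

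*Proof.* *The initial value.* Let $h_j=P_j\tilde h$ and $v_j=e^{t\Delta}h_j$. By (3), $|v_j|_j\lesssim2^{-2j/q}\|h_j\|_q$. Hence $v=e^{t\Delta}\tilde h=\sum v_j$ satisfies $\|v\|_X\lesssim M$. The series also converges uniformly for $t\ge\delta>0$, because $\|v_j(t)\|_\infty\lesssim M2^je^{-c4^jt}$.

*The trace of $v$.* Put $f_j(x',t)=v_j(x',0,|t|)$. Bernstein's inequality in $x_n$ and (3) give
$$
\|f_j(t)\|_q+4^{-j}\|(\partial_t-\Delta')f_j(t)\|_q\lesssim2^{j/q}e^{-c4^j|t|}\|h_j\|_q .
$$
It follows that
$$
\|P_kf_j\|_q\lesssim\min\big(4^{j-k},\,4^{(k-j)/q'}\big)\,2^{-j/q}\|h_j\|_q .
$$
The first bound comes from (3). The second is Young's inequality with $f_j\in L^1_tL^q_{x'}$, since the kernel of $P_k$ has norm $C4^{k/q'}$ in $L^q_tL^1_{x'}$. As $-2/q'<s<2$, we can sum as in Lemma 1. Thus $\sum f_j$ converges in $B^s_q$, and $\|v|_{x_n=0}\|_{B^s_q(\Sigma)}\lesssim M$. Summing Green's formula for the $v_j$ gives
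$$
\int_Qv\cdot L^*\varphi=\langle h,\varphi|_{t=0}\rangle+\langle v|_{x_n=0},\partial_n\varphi\rangle .
$$

*The boundary value.* Let $\omega$ be the operator with symbol $(i\lambda+|\xi'|^2)^{1/2}$, where $\lambda$ is dual to $t$. This symbol has degree $1$ and positive real part. By (3), $|e^{-x_n\omega}P_jb|_j\lesssim2^{-j/q}\|P_jb\|_q$. So
$$Hb=\sum_je^{-x_n\omega}P_jb$$
defines a bounded operator $H:B^s_q(\mathbb R^{n-1}\times\mathbb R)\to X$.

For $b\in C_c^\infty(\Sigma)$, the function $Hb$ is the double layer potential $-2\partial_n\Gamma*_{x',t}b$. It is caloric and smooth on $\overline Q$ with bounded derivatives. It vanishes at $t=0$ and equals $b$ on $\Sigma$. Hence $\int_QHb\cdot L^*\varphi=\langle b,\partial_n\varphi\rangle$. By continuity, this also holds for the $b$ of (H3). Thus $z=v+Hb\in X$ satisfies the required identity.

*The bound.* We know that $\|b\|_{B^s_q(\Sigma)}\lesssim M$. If $s\ne2/q$, then (F3) gives $\|Hb\|_d\lesssim\|Hb\|_X\lesssim M$. If $s=2/q$, apply the same reasoning with a smaller $\alpha$ and the corresponding $q$ and $s$. By (F2), both (H3) and the bound on $b|_\Sigma$ persist, and $H$ does not depend on $\alpha$. So again $\|Hb\|_d\lesssim M$. ∎

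**Lemma 3 (harmonic extension).** *There is $\pi\in X$ with $\|\pi\|_X\lesssim[g_n]$ such that $\int_Q\pi\,(\Lambda-\partial_n)\psi=\langle g_n,\psi\rangle$ for all $\psi\in\mathcal T$.*

*Proof.* Let $a_j=P_j'g_n$. By definition $[g_n]^q=\sum_j\kappa_j$, where
$$
\kappa_j=2^{jsq}\|a_j\|^q_{L^q(\Sigma)}+2^{-j}\int_0^\infty\!\!\int_0^\infty\frac{\|a_j(t)-a_j(\tau)\|_q^q}{|t-\tau|^{1+\alpha q/2}}\,dt\,d\tau .
$$
For a finite set $Z\subset\mathbb Z$, let $\pi_Z=\sum_{j\in Z}e^{-x_n\Lambda}a_j$. We claim that
$$
\|E\pi_Z(t)\|^q_{B^\alpha_q(\mathbb R^n)}\lesssim\sum_{j\in Z}2^{jsq}\|a_j(t)\|_q^q,\qquad
\|\pi_Z(t)-\pi_Z(\tau)\|_q^q\lesssim\sum_{j\in Z}2^{-j}\|a_j(t)-a_j(\tau)\|_q^q .
$$
The first bound follows from (3) and Lemma 1. For the second, (3) bounds the $L^q$ norm of the difference on the slab $2^{-k}<x_n<2^{1-k}$ by
$$C\sum_{j\in Z}2^{(j-k)/q}e^{-c2^{j-k}}\cdot2^{-j/q}\|a_j(t)-a_j(\tau)\|_q ,$$
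and Young's inequality for sequences applies.

By (F1), $\|\pi_Z\|_X^q\lesssim\sum_{j\in Z}\kappa_j$. So $\pi=\sum_j e^{-x_n\Lambda}a_j$ converges in $X$. Integration by parts gives $\int_Qe^{-x_n\Lambda}a_j\,(\Lambda-\partial_n)\psi=\int_\Sigma a_j\psi$. For $\psi\in\mathcal T$ only finitely many $j$ contribute, and summing over them gives the identity. ∎

**Lemma 4 (heat equation with a force).** *For $F\in L^{d/2}(Q)^n$ there is a unique $w=GF\in L^d(Q)$ such that*
$$\int_Qw\,L^*\varphi=\int_QF\cdot\nabla\varphi\qquad\text{for all }\varphi\in\mathcal T_0 .$$
*It satisfies $\|w\|_d+\|\nabla w\|_{d/2}\lesssim\|F\|_{d/2}$. The operator $G$ is causal: if $F=0$ for $t<t_0$, then so is $w$. Moreover, $w\in X$ if either $\alpha\le1$ or $\nabla F\in L^{d/3}(Q)$.*

*Proof.* Extend $F_1,\dots,F_{n-1}$ oddly and $F_n$ evenly in $x_n$, and extend by zero to $t<0$. Call the result $\tilde F$, and set $w=-\sum_k\partial_k\Gamma*\tilde F_k$. Causality is clear, and the estimate is (F4).

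The function $w$ is odd in $x_n$ and solves $(\partial_t-\Delta)w=-\operatorname{div}\tilde F$ on $\mathbb R^{n+1}$. Extend $\varphi$ oddly in $x_n$ and evenly in $t$. This extension lies in every $W^{2,1}_r$, so we may test the equation with it. This gives the identity.

For uniqueness, let $f\in\chi_kC_c^\infty(Q)$, extended oddly in $x_n$. Then $\varphi(t)=\int_t^\infty e^{(\tau-t)\Delta}f(\tau)\,d\tau$ lies in $\mathcal T_0$ and solves $L^*\varphi=f$. As $k$ varies, such $f$ are dense in $L^{d'}(Q)$.

Finally, (3) gives
$$\|w\|_{B^\alpha_q}\lesssim\|\operatorname{div}\tilde F\|_{B_q^{\alpha-2}}\lesssim\|\tilde F\|_{B_q^{\alpha-1}} .$$
If $\alpha\le1$, then $L^{d/2}\subset B_q^{\alpha-1}$ by (F2), as $2\le d/2\le q$. If $\nabla F\in L^{d/3}$, then $\operatorname{div}\tilde F$ is the odd extension of $\operatorname{div}F$, because $\tilde F_n$ has no jump at $x_n=0$. In that case we use $L^{d/3}\subset B_q^{\alpha-2}$, which holds by (F2) as $1<d/3<q$. ∎

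## 4. Removing the pressure

Let $S=\nabla'\Lambda^{-1}$ be the vector of tangential Riesz transforms. Then $S_k^*=-S_k$ and $S\cdot\nabla'=-\Lambda$. Define $U$ and its adjoint by
$$
Uf(x_n)=\int_0^{x_n}\Lambda e^{-(x_n-y)\Lambda}f(y)\,dy,\qquad
U^*f(x_n)=\int_{x_n}^\infty\Lambda e^{-(y-x_n)\Lambda}f(y)\,dy .
$$
These operators act at fixed time, preserve $\mathcal T$, and commute with $\nabla'$ and $\partial_t$. On $\mathcal T$,
$$
\partial_nU=\Lambda(I-U),\qquad \partial_nU^*=-\Lambda(I-U^*),\qquad Uf|_{x_n=0}=0. \tag{4}
$$
Let $\mathcal A$ be the class of matrices whose entries are polynomials in $S_1,\dots,S_{n-1},U,U^*$. It is closed under adjoints.

**Lemma 5.** *Every $T\in\mathcal A$ is bounded on $X$ and on $L^r(Q)$ for $1<r<\infty$. There is $T_1\in\mathcal A$ such that $\nabla Tf=T_1\nabla f$ whenever $f\in L^r$ and $\nabla f\in L^p$, with $1<p,r<\infty$.*

*Proof.* The function $Uf$ is obtained by extending $f$ by zero to $x_n<0$ and applying the multiplier
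$$
\frac{|\xi'|}{|\xi'|+i\xi_n}=\frac{|\xi'|^2}{|\xi|^2}-\sum_{k<n}\frac{i\xi_k}{|\xi'|}\,\frac{\xi_k\xi_n}{|\xi|^2}.
$$
This is a polynomial in Riesz transforms. So $U$, $U^*$ and $T$ are bounded on $L^r$.

It suffices to find $T_1$ for the generators. The $S_k$ commute with $\nabla$. By (4),
$$\partial_nUf=-(I-U)S\cdot\nabla'f,\qquad \partial_nU^*f=(I-U^*)S\cdot\nabla'f$$
for $f\in\mathcal T$. By density these formulas hold for $\chi_kf$ with $f\in L^r$. If $\nabla f\in L^p$, we can then let $k\to\infty$.

Applying the gradient formula twice gives $|Tf|_j\lesssim|f|_j$. Now let $f\in X$ have an extension $\tilde f\in B^\alpha_q$, and put $f_j=(P_j\tilde f)|_Q$. Then $|Tf_j|_j\lesssim\|P_j\tilde f\|_q$, and $Tf=\sum Tf_j$ in $L^d$. Lemma 1 gives $\|Tf\|_X\lesssim\|\tilde f\|_{B^\alpha_q}$. ∎

For an $n$-vector $u=(u',u_n)$, a scalar $\theta$ and an $(n-1)$-vector $w$, define
$$
Wu=u'+Su_n,\qquad N\theta=(-S\theta,\ \theta),\qquad Jw=(w,0)-NU(S\cdot w).
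$$
All three operators belong to $\mathcal A$. Clearly $WN=0$, $WJ=I$ and $u=(Wu,0)+Nu_n$. Also $W^*w=(w,-S\cdot w)$ and $\operatorname{div}N\theta=(\partial_n+\Lambda)\theta$. For $w\in\mathcal T^{n-1}$, (4) therefore gives
$$
\operatorname{div}Jw=0,\qquad (Jw)_n|_{x_n=0}=0,\qquad Jw=W^*w+\nabla\Lambda^{-1}U(S\cdot w). \tag{5}
$$

Write $\nabla J=J_1\nabla$ as in Lemma 5. With $z$, $\pi$ and $G$ from Section 3, define
$$
u_0=JWz+N\pi,\qquad \mathcal B=J\,G\,J_1^*,
$$
where $G$ acts on each of the $n-1$ rows.

**Proposition 6.** *A field $u\in L^d(Q)$ is a weak solution if and only if*
$$u=u_0+\mathcal B(u\otimes u). \tag{6}$$

*Proof.* *Step 1: it is equivalent to require (2) for all $\psi\in\mathcal T$ and (1) for all solenoidal $\Phi\in\mathcal T_0^n$.*

Suppose the identities hold for these classes. Given compactly supported $\Phi$ and $\psi$, test with $\chi_k\Phi$ and $\chi_k\psi$. Move $\chi_k$ to the other factor in each term and let $k\to\infty$.

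Conversely, let $u$ be a weak solution. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(\mathbb R^{n+1})$ equals $1$ near $0$. For (2), test with $\eta_R\psi$ and let $R\to\infty$. For (1), write $\partial'_k=\partial_k$ for $k<n$ and $\partial'_n=0$, and put
$$A_{ik}=(\Delta')^{-1}(\partial_k'\Phi_i-\partial_i'\Phi_k)\in\mathcal T_0 .$$
The matrix $A$ is antisymmetric, and $\sum_k\partial_kA_{ik}=\Phi_i$. So the fields $\Phi_i^R=\sum_k\partial_k(\eta_RA_{ik})$ are solenoidal, compactly supported and zero at $x_n=0$. They converge to $\Phi$ in the Schwartz topology, so (1) holds for $\Phi$.

*Step 2: (2) holds if and only if $u=JWu+N\pi$.*

Since $W(u-JWu)=0$, we have $u=JWu+N\theta$ for some $\theta\in L^d$. By (5) and density, $\int_QJw\cdot\nabla\psi=0$ for all $w\in L^d$ and $\psi\in\mathcal T$. Hence
$$\int_Qu\cdot\nabla\psi=-\int_Q\theta\,(\Lambda-\partial_n)\psi .$$
By Lemma 3, (2) says that $\theta-\pi$ annihilates $(\Lambda-\partial_n)\mathcal T$. This set is all of $\mathcal T$, because $(\Lambda-\partial_n)U^*=\Lambda$ by (4). So (2) is equivalent to $\theta=\pi$.

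The same argument with $g_n=0$ shows that every solenoidal $\Phi\in\mathcal T_0^n$ equals $JW\Phi$. Together with (5), this shows that these test fields are exactly the fields $J\varphi$ with $\varphi\in\mathcal T_0^{n-1}$.

*Step 3: given (2), identity (1) holds if and only if $Wu=Wz+GJ_1^*(u\otimes u)$.*

Let $\varphi\in\mathcal T_0^{n-1}$. By (5), $J\varphi=W^*\varphi+\nabla\psi$ with $\psi=\Lambda^{-1}U(S\cdot\varphi)$. By (4), both $\psi$ and $\nabla\psi$ vanish at $x_n=0$. Each $P_j\tilde h$ is solenoidal, so $\langle h,\nabla\psi|_{t=0}\rangle=0$. Applying (2) to $L^*\psi$, we find
$$
\int_Qu\cdot L^*\nabla\psi=-\langle g_n,L^*\psi\rangle=\langle g_n,\partial_n^2\psi\rangle=\ell(\nabla\psi).
$$
Thus $\nabla\psi$ cancels from the linear terms of (1). Since $W^*$ commutes with $L^*$, Lemma 2 gives $\ell(W^*\varphi)=\int_QWz\cdot L^*\varphi$. So (1) with $\Phi=J\varphi$ reads
$$
\int_Q(Wu-Wz)\cdot L^*\varphi=\int_QJ_1^*(u\otimes u):\nabla\varphi .
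$$
Lemma 4 now proves the claim.

Steps 2 and 3 show that a weak solution satisfies (6). Conversely, applying $W$ to (6) gives the formula of Step 3. Substituting that formula back into (6) gives the formula of Step 2. ∎

## 5. Proof of the theorem

By Lemmas 2–5, the operator $\mathcal B$ is causal, and for some $C_0=C_0(n)$,
$$
u_0\in X,\qquad\|u_0\|_d\lesssim M,\qquad \|\mathcal BF\|_d+\|\nabla\mathcal BF\|_{d/2}\le C_0\|F\|_{d/2}. \tag{7}
$$

**(a) Existence.** If $M$ is small, then $4C_0\|u_0\|_d<1$. By (7) and Hölder's inequality, the map $u\mapsto u_0+\mathcal B(u\otimes u)$ is a contraction of the ball $\|u\|_d\le2\|u_0\|_d$. Its fixed point is a weak solution by Proposition 6.

**(b) Uniqueness.** Let $u$ and $\bar u$ be weak solutions. By (6),
$$u-\bar u=\mathcal B\big(u\otimes(u-\bar u)+(u-\bar u)\otimes\bar u\big).$$
Split $Q$ into finitely many consecutive time slabs $Q_k$ such that $C_0(\|u\|_{L^d(Q_k)}+\|\bar u\|_{L^d(Q_k)})\le\frac12$. If $u=\bar u$ on the slabs before $Q_k$, then causality and (7) give
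$$\|u-\bar u\|_{L^d(Q_k)}\le\tfrac12\|u-\bar u\|_{L^d(Q_k)}.$$
By induction, $u=\bar u$.

**(c) Regularity.** Let $u$ be a weak solution and put $F=J_1^*(u\otimes u)\in L^{d/2}$. Then $u=u_0+JGF$. Since $J$ is bounded on $X$, it suffices to show that $GF\in X$.

If $\alpha\le1$, this is part of Lemma 4.

If $\alpha>1$, then $\nabla u_0\in B_q^{\alpha-1}(Q)\subset L^{d/2}$ by (F2). So $\nabla u\in L^{d/2}$ by (6) and (7). Hölder's inequality gives $\nabla(u\otimes u)\in L^{d/3}$, and Lemma 5 gives $\nabla F\in L^{d/3}$. Hence $GF\in X$ by Lemma 4. ∎

## 6. Why the two conventions are necessary

This section is not used in the proof.

**Identity (2) cannot be dropped.** Every test field in (1) has $\partial_n\Phi_n=0$ at $x_n=0$, so (1) does not involve $g_n$. Take $h=0$, $g'=0$ and $g_n=\partial_1\phi\not\equiv0$, with $\phi\in C_c^\infty(\Sigma)$ small. The theorem gives a nonzero $u\in X$ that satisfies (1) with zero data. So (1) alone does not determine $u$.

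**When $s=2/q$, the closure in (H3) cannot be taken in the quotient norm of $B^s_q(\Sigma)$.** Take $\tilde h=0$ and $g=\phi\,e_1$, where $\phi\in C_c^\infty(\mathbb R^{n-1}\times\mathbb R)$ and $\phi(\cdot,0)\not\equiv0$. The amplitude of $\phi$ may be arbitrarily small.

Points have zero capacity in $W^{1/q,q}(\mathbb R)$. That is, there are $\zeta_k\in C_c^\infty(\mathbb R)$, equal to $1$ near $0$, that tend to $0$ in this space. By (F1), $(1-\zeta_k(t))g\to g$ in $B^s_q$. So $g$ lies in the closure of $C_c^\infty(\Sigma)$ for the quotient norm.

Suppose that a weak solution $u\in X$ exists. If $\alpha>1$, then $\nabla u\in L^{d/2}$ by (F2). So for either range of $\alpha$, the argument in (c) gives $\mathcal B(u\otimes u)\in X$. The data satisfy (H1)–(H3) for every smaller $\alpha$, with $b=1_{t>0}\,g$, so (6) holds. It follows that $Wu_0\in X$.

The first component of $Wu_0$ is $H(1_{t>0}\phi)$. The double layer formula gives
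$$
H(1_{t>0}\phi)(x,t)=\phi(x',0)\operatorname{erfc}\Big(\frac{x_n}{2\sqrt t}\Big)+O(\sqrt t)\qquad(t\to0).
$$
Fix a ball of points $x'$ on which $|\phi(x',0)|\ge c>0$. Consider the disjoint regions where $x'$ lies in this ball and
$$2^kx_n\in(1,2),\qquad 4^kt\in(1,2),\qquad 4^k\tau\in(3,4).$$
Since $\alpha q=3$, each region with $k$ large contributes at least $c'\,2^{-k}4^{-2k}4^{5k/2}=c'>0$ to the double integral in (F1). So $H(1_{t>0}\phi)\notin X$, a contradiction.
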